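\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\def\ep{\varepsilon}
\def\ph{\varphi}
\let\on=\operatorname
\def\Diff{\on{Diff}}
\def\Dens{\on{Dens}}
\def\Prob{\on{Prob}}
\def\Re{\on{Re}}
\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\bs{{\mathbf s}}

\begin{document}
\title[Invariant kernels on the space of densities]
{Invariant kernels and Hilbertian distances on the space of smooth densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all continuous, diffeomorphism invariant, positive definite kernels on the space of smooth positive probability densities on a closed connected manifold of dimension at least two. They are the mixtures, with a unique mixing measure, of the products
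$$
\prod_{j=1}^n\int_M\mu^{\frac12+is_j}\,\nu^{\frac12-is_j}\,,\qquad n\ge0,\quad s_j\in\R\,.
$$
This classifies the invariant Hilbertian distances and singles out the square root map among the equivariant isometric embeddings of the Fisher--Rao metric. We also treat noncompact manifolds, and in both cases we find all irreducible unitary representations of the diffeomorphism group with a vector fixed by the volume preserving subgroup.
\end{abstract}

\maketitle

\subsection{Introduction}
Let $M$ be closed, connected and of dimension $\ge2$. Bauer, Bruveris and Michor \cite{BBM} proved that diffeomorphism invariance characterizes the Fisher--Rao metric on $\Prob(M)$ up to a factor. The earlier uniqueness theorems \cite{Ce,AJLS} assume invariance under all sufficient statistics. Bruveris and Michor \cite{BM} then studied the invariant Riemannian metrics on $\Dens_+(M)$ by mapping this space equivariantly into a Hilbert space, through the square root $\mu\mapsto\sqrt\mu$ and through hypersurfaces of revolution.

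Here we find \emph{all} continuous equivariant maps of these spaces into Hilbert spaces or, equivalently, all invariant positive definite kernels. This is a global counterpart of the uniqueness theorem. It assumes no differentiability, no locality and no extension to nonsmooth densities.

Several parts of the answer were known as examples. Schoenberg's theorem on the Hilbert sphere \cite{S42} leads to the power series in $\int\sqrt{\mu\nu}$ with nonnegative coefficients. Hein and Bousquet \cite{HB}, using Fuglede's description of homogeneous Hilbertian distances on the half-line \cite{Fu}, studied the invariant distances whose square is the integral of a pointwise expression; these are the terms with $n=1$ below. The representations that occur belong to the families constructed by Vershik, Gelfand and Graev \cite{VGG} and by Ismagilov. The closest classification we know of is Ismagilov's \cite{Is}. For $M=\R^m$, and under additional assumptions, he described the irreducible representations with a vector fixed by the volume preserving diffeomorphisms. Our result holds on every connected manifold of dimension $\ge2$ and assumes continuity only.

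\subsection{The setting}
Let $M$ be a connected manifold without boundary of dimension $m\ge2$, and let $\Dens_+(M)$ be the space of smooth positive densities. Fix $\mu_0\in\Dens_+(M)$. For a connected open set $U\subseteq M$ put
$$
\cP(U)=\Big\{\mu\in\Dens_+(M):\ \mu-\mu_0\text{ has compact support in }U,\ \int_M(\mu-\mu_0)=0\Big\}\,.
$$
If $M$ is compact and $\mu_0(M)=1$, then $\cP(M)=\Prob(M)$. Let $\Diff_0(U)$ be the group of time-one maps of isotopies with compact support in $U$. By Moser's theorem \cite{Mo}, two positive densities whose difference has compact support in $U$ and integral zero are related by an element of $\Diff_0(U)$, which can be chosen to depend continuously on them. \emph{Continuity} refers to the $C^\infty$-topology, with the supports of $\mu-\mu_0$, or of the isotopies, in an arbitrary fixed compact set. \emph{Invariance} refers to $\Diff_0(M)$.

A kernel $K:\cP(M)\times\cP(M)\to\mathbb C$ is \emph{positive definite} if all matrices $(K(\mu_i,\mu_j))$ are positive semidefinite. Equivalently, $K(\mu,\nu)=\langle\Phi(\mu),\Phi(\nu)\rangle$ for a map $\Phi$ into a Hilbert space. The kernel is invariant if and only if $\Phi$ is equivariant for a unitary representation on the closed span of its image. We write $\|\mu-\nu\|=\int|\mu-\nu|$ for the total variation.

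For $s\in\R$ and probability measures $\mu,\nu$ let
$$
H_s(\mu,\nu)=\int\mu^{\frac12+is}\,\nu^{\frac12-is}\,.
$$
This is the $L^2$ inner product of the unit vectors $\mu^{1/2+is}$ and $\nu^{1/2+is}$, so it is positive definite. It is continuous in total variation, since $|x^{1/2+is}-y^{1/2+is}|^2\le(1+4s^2)|\sqrt x-\sqrt y|^2$. Let $\Sigma=\bigsqcup_{n\ge0}\R^n/S_n$ be the space of finite unordered lists $\bs=(s_1,\dots,s_n)$, and put $H_\bs=\prod_jH_{s_j}$ and $H_\emptyset=1$. For $\mu,\nu\in\cP(M)$ of arbitrary total volume we use
$$
h_s(\mu,\nu)=\int_M\big(\mu-\mu^{\frac12+is}\,\nu^{\frac12-is}\big)\,,
$$
where the integrand has compact support.

\subsection{Overview}\label{overview}
Our goal is the following result.

\begin{maintheorem*}
Let $K$ be a continuous invariant positive definite kernel on $\cP(M)$.

\thetag{1} If $\mu_0(M)=1$, in particular if $\cP(M)=\Prob(M)$ for a closed manifold, then there is a unique finite positive Borel measure $\sigma$ on $\Sigma$ with
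\begin{equation*}\tag{a}
\boxed{\;K(\mu,\nu)=\int_\Sigma\ \prod_{j}\Big(\int_M\mu^{\frac12+is_j}\,\nu^{\frac12-is_j}\Big)\,d\sigma(\bs)\,.\;}
\end{equation*}

\thetag{2} If $\mu_0(M)=\infty$, then there is a unique finite positive Borel measure $\sigma$ on the space of finite positive measures $\tau$ on $\R$ with
\begin{equation*}\tag{b}
\boxed{\;K(\mu,\nu)=\int\exp\Big(-\int_\R h_s(\mu,\nu)\,d\tau(s)\Big)\,d\sigma(\tau)\,.\;}
\end{equation*}

Conversely, \thetag{a} and \thetag{b} define continuous invariant positive definite kernels.
\end{maintheorem*}

For \thetag{a} the converse follows from the Schur product theorem and dominated convergence. In the direct statement $K(\mu,\mu)$ is constant, and we normalize it to $1$.

In Sects.~\ref{sup}--\ref{formula} we fix a connected, relatively compact, open set $U$, with $U=M$ if $M$ is compact, and rescale so that $\mu_0(U)=1$. We regard the elements of $\cP(U)$ as probability measures on $U$ and prove \thetag{a} for them. The main difficulty is that $K$ could a priori depend on derivatives of $\nu/\mu$ or on the topology of its level sets. We exclude this by improving the continuity of $K$ three times:
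$$
C^\infty\ \xrightarrow{\ \text{Sect.~\ref{sup}}\ }\ L^\infty\ \xrightarrow{\ \text{Sect.~\ref{small}}\ }\ L^1\text{ with bounded ratios}\ \xrightarrow{\ \text{Sect.~\ref{variation}}\ }\ L^1\,.
$$
After that $K$ extends to measures on finite sets, where it is computed in Sect.~\ref{formula}. Noncompact manifolds are treated in Sect.~\ref{noncompact}. Sects.~\ref{distances}--\ref{dens} contain the consequences for distances, for representations and for $\Dens_+(M)$. We end with three examples.

The first improvement holds for every invariant distance. It is a nonlinear analogue of the theorem of Buhovsky and Ostrover \cite{BO} on norms invariant under Hamiltonian diffeomorphisms; see also \cite{Le,BS}. The idea of cutting a function into boundedly many families of small pieces, and comparing these with a coordinate function, is taken from that work. The second improvement uses an averaging argument in the tradition of Enflo \cite{En} and of metric cotype \cite{MN}. The rearrangement in Sect.~\ref{laws} is a version of a lemma of Katok, used similarly in \cite{OW,Le}. Laws of Radon--Nikodym derivatives and their Mellin transforms also underlie Neretin's polymorphisms \cite{Ne1}.

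\subsection{Moving discs}\label{discs}
A \emph{multidisc} is a finite disjoint union of closed $m$-discs. Two embeddings of a multidisc into a connected open set $W\subseteq M$ are \emph{equally oriented} if $W$ is not orientable, or if they induce the same orientation on each disc. By the disc theorem \cite[Chap.~8, \S3]{Hi} such embeddings differ by an element of $\Diff_0(W)$.

\begin{lemma*}
Let $e,e':D\to W$ be equally oriented embeddings of a multidisc, and let $C\subset\on{int}D$ be compact. Let $\mu,\mu'$ be positive densities with $e^*\mu=e'^*\mu'$, whose difference has compact support in $W$ and integral zero. Then there is $\ph\in\Diff_0(W)$ with $\ph_*\mu=\mu'$ and $\ph\circ e=e'$ on $C$. In particular $\ph$ maps the pair $(\mu,\mu+e_*\alpha)$ to $(\mu',\mu'+e'_*\alpha)$ for every density $\alpha$ supported in $C$.
\end{lemma*}

\begin{proof}
By the disc theorem we may assume $e=e'$. Let $D_1\subset\on{int}D$ be a slightly smaller multidisc containing $C$. The set $W\setminus e(D_1)$ is connected because $m\ge2$, and $\mu-\mu'$ has compact support in it. Apply Moser's theorem there.
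\end{proof}

\subsection{Continuity in the supremum norm}\label{sup}
Positive definiteness plays no role in this section.

\begin{theorem*}
Let $d$ be a continuous invariant pseudo-distance on $\cP(M)$. For every $\ep>0$ there is $\delta\in(0,1)$ such that $d(\mu,\nu)\le\ep$ for all $\mu,\nu\in\cP(U)$ with $|\nu/\mu-1|\le\delta$.
\end{theorem*}

\begin{proof}
By Moser's theorem we may assume $\mu=\mu_0$. We identify densities with functions by means of $\mu_0$. Choose finitely many relatively compact charts onto $(-4,4)^m$, in which $\mu_0$ is a constant multiple of Lebesgue measure, such that the cubes $J=(-1,1)^m$ cover $\overline U$.

It is convenient to allow small changes of the total volume. If $M$ is compact, put $W=M$ and extend $d$ to $\Dens_+(M)$ by dividing each density by its volume. Otherwise let $W$ be the complement of a closed disc disjoint from the closures of the charts. Then extend $d$ to those $\mu$ for which $\mu-\mu_0$ has compact support in $W$ and small integral, by subtracting the appropriate multiple of a fixed bump inside that disc. In both cases the extension is continuous and $\Diff_0(W)$-invariant.

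Fix one chart, with coordinates $(x,y)\in\R^{m-1}\times\R$, and a smooth function $\gamma$ with compact support in the chart outside $\overline J$ and $\int\gamma\mu_0=1$. Put $|f|_k=\max_{j\le k}\sup|\partial_y^jf|$. This norm involves no derivatives in $x$.

\emph{Step 1. For every $\ep>0$ there are $k$ and $\delta_1>0$ such that $d(1,1+f+c\gamma)<\ep$ whenever $f\in C_c^\infty(J)$, $|f|_k<\delta_1$ and $|c|<\delta_1$.}

Take $u_0$ with compact support in the chart and $u_0=y$ on $J$. Fix $t>0$ so small that $u=tu_0$ satisfies $d(1,e^{-u})<\ep/3$. If $|f|_1$ is small, then
$$
\psi(x,y)=\big(x,\ y+t^{-1}\log(1+f(x,y))\big)
$$
belongs to $\Diff_0(J)$, and $e^{u\circ\psi}=e^u(1+f)$. Let $w$ be the push-forward of the density $e^{-u}$ under $\psi$. Then $\psi$ maps the pair $(e^{-u},1+f+c\gamma)$ to $(w,e^uw+c\gamma)$. The function $w-e^{-u}$ has compact support in $J$. Since $w$ arises by a change of variables on each line $x=\text{const}$ separately, $|w-e^{-u}|_{k-1}\to0$ as $|f|_k\to0$.

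Fix $\beta\in C_c^\infty((-1,1)^{m-1})$ with $\int\beta\,dx=1$. Define
$$
\tilde w(x,y)=e^{-u(x,y)}+\beta(x)\int(w-e^{-u})(x',y)\,dx'
$$
on $J$, and $\tilde w=e^{-u}$ elsewhere. Now $\tilde w-e^{-u}$ tends to $0$ in the \emph{full} $C^{k-1}$-norm as $|f|_k\to0$. The integral of $w-\tilde w$ over each slice $y=\text{const}$ vanishes. By the Poincar\'e lemma with compact supports and parameters, $w-\tilde w=\on{div}X$ for a vector field $X$ with compact support in $J$ which is tangent to the slices. The flow of $X/((1-r)w+r\tilde w)$, $0\le r\le1$, maps $w$ to $\tilde w$ and preserves $u$. Hence
$$
d(e^{-u},1+f+c\gamma)=d(\tilde w,e^u\tilde w+c\gamma)\,.
$$
By continuity of $d$ at $(e^{-u},1)$ the right side is less than $2\ep/3$ if $k$ is large and $\delta_1$ is small. The triangle inequality finishes Step 1.

\emph{Step 2. For every $\ep>0$ there is $\delta>0$ such that $d(a,b)<\ep$ whenever $a-1,b-1\in C_c^\infty(U)$ are bounded by $\delta$ and $a-b\in C_c^\infty(J)$.}

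Fix $0\le\rho\in C_c^\infty(\R^m)$ with $\sum_{z\in\mathbb Z^m}\rho(\cdot-z)=1$. Fix closed balls $B'$ and $B$ around $0$ with $\on{supp}\rho\subset\on{int}B'$ and $B'\subset\on{int}B$, and $\chi\in C_c^\infty(\on{int}B)$ with $\chi=1$ on $B'$. Let $r$ be the radius of $B$ and let $p\ge6r$ be an integer. These data depend on $m$ only.

For small $h>0$ consider the $z\in\mathbb Z^m$ for which $h(z+B)$ meets $J$, and sort them into $p^m$ classes modulo $p$. A class has at most $(3/(ph))^m\le(2rh)^{-m}$ elements, and its balls $h(z+B)$ are disjoint. We pass from $a$ to $b$ in $p^m$ moves, adding $(b-a)\sum_{z\in Z}\rho(\cdot/h-z)$ for one class $Z$ at a time. It suffices to estimate $d(a',b')$ for the two ends of one move.

Let $k$ be as in Step 1. For $z\in Z$ and $\xi\in B$ put $a_z(\xi)=a'(h(z+\xi))-1$, and define $b_z$ likewise. If $h$ is small enough, depending on $a$, $b$, $\delta$ and $k$, then $a_z$ and $b_z$ have $C^k$-norm at most $C\delta$. Here and below $C$ is independent of $a$, $b$, $\delta$ and $h$. Define $\ell$ by $\ell^{m-1}=2rh^m$. The affine maps
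$$
e_z(\xi)=\big(x_z+\ell\,(\xi_1,\dots,\xi_{m-1}),\ \xi_m/(2r)\big)
$$
have Jacobian $h^m$, as do the maps $\xi\mapsto h(z+\xi)$. For small $h$ a grid of mesh $3\ell r$ provides at least $(2\ell r)^{1-m}=(2rh)^{-m}$ points $x_z$ for which the thin ellipsoids $e_z(B)$ are disjoint and lie in $J$. So there is room for all $z\in Z$. Put
$$
a''=1+\sum_{z\in Z}(\chi a_z)\circ e_z^{-1}+c\gamma\,,\qquad
b''=1+\sum_{z\in Z}(\chi b_z)\circ e_z^{-1}+c\gamma\,,
$$
where $c$ is determined by $\int(a''-a')\mu_0=0$. The lemma in Sect.~\ref{discs}, applied to the multidisc $Z\times B'$, gives $d(a',b')=d(a'',b'')$. We have $|c|\le C\delta$. Both sums have $|\cdot|_k$-norm at most $C\delta$, because $e_z$ scales the last coordinate by a fixed factor. By Step 1 both $d(1,a'')$ and $d(1,b'')$ are small if $\delta$ is small.

Finally, a partition of unity subordinate to the cubes leads from $1$ to $\nu/\mu_0$ by one application of Step 2 for each chart.
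\end{proof}

\subsection{Perturbations of small volume}\label{small}
Until the end of Sect.~\ref{formula} let $K$ be as in the Main Theorem and let
$$
d(\mu,\nu)=\|\Phi(\mu)-\Phi(\nu)\|=\big(2-2\Re K(\mu,\nu)\big)^{1/2}\,.
$$
Note that $K$ is $1$-Lipschitz for $d$ in each argument.

\begin{proposition*}
For all $R\ge2$ and $\ep>0$ there is $\eta>0$ such that $d(\mu,\nu)\le\ep$ for all $\mu,\nu\in\cP(U)$ with $R^{-1}\le\nu/\mu\le R$ and $\|\mu-\nu\|<\eta$.
\end{proposition*}

\begin{proof}
Let $\delta$ correspond to $\ep$ as in Sect.~\ref{sup}.

\emph{Step 1. There is $\eta_1=\eta_1(R,\ep)\in(0,1]$ such that $d(\mu,\nu)\le3\ep$ if $R^{-1}\le\nu/\mu\le R$ and $\nu-\mu$ is supported in the interior of a multidisc $D\subset U$ with $\mu(D)<\eta_1$.}

Fix an integer $L\ge R/\delta$ and a positive probability vector $\varpi$ on $\{0,\dots,L\}$ with $\varpi_0=\varpi_L=\frac13$. Let $T$ be the Markov chain which moves from $i$ to a neighbour $j=i\pm1$ with probability $\frac14\min(1,\varpi_j/\varpi_i)$ and otherwise rests. It is reversible, irreducible and aperiodic, so on functions of mean zero its $L^2(\varpi)$-norm is at most some $\theta\in(0,1)$. Choose $N$ with $\theta^N\le\frac12$ and put $\eta_1=1/N$.

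Let $e_1,\dots,e_N:D\to U$ be embeddings with disjoint images, each equally oriented with the inclusion. Since $N\mu(D)<1$, there is $\tilde\mu\in\cP(U)$ with $e_j^*\tilde\mu=\mu|_D$ for all $j$. For $x\in\{0,\dots,L\}^N$ put
$$
F(x)=\Phi\Big(\tilde\mu+\sum_j\frac{x_j}L\,(e_j)_*(\nu-\mu)\Big)\,.
$$
If $|x_j-y_j|\le1$ for all $j$, then the ratio of the two densities differs from $1$ by at most $R/L\le\delta$, and so $\|F(x)-F(y)\|\le\ep$. If $x$ and $y$ differ in a single coordinate, where they take the values $0$ and $L$, then $\|F(x)-F(y)\|=d(\mu,\nu)$ by Sect.~\ref{discs}.

Split each factor of $L^2(\varpi)^{\otimes N}$ into constants and functions of mean zero. This gives an orthogonal decomposition $F=\sum_SF_S$ over $S\subseteq\{1,\dots,N\}$. Let $x$ have law $\varpi^{\otimes N}$, and let $y$ arise from $x$ by one step of $T^{\otimes N}$. By concavity $1-\theta^k\ge k/(2N)$ for $0\le k\le N$. Therefore
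$$
\ep^2\ge\mathbb E\|F(x)-F(y)\|^2\ge2\sum_S(1-\theta^{|S|})\|F_S\|^2\ge\frac1N\sum_S|S|\,\|F_S\|^2\,.
$$
On the other hand, let $x^j$ arise from $x$ by resampling the $j$-th coordinate. Then
$$
2\sum_{S\ni j}\|F_S\|^2=\mathbb E\|F(x)-F(x^j)\|^2\ge\tfrac29\,d(\mu,\nu)^2\,.
$$
Averaging over $j$ gives $d(\mu,\nu)^2\le9\ep^2$.

\emph{Step 2. The general case.} Put $\kappa=\eta_1(R^2,\ep)/(4R)$ and $\eta=\kappa\delta/(2R)$. Write $\nu=(1+f)\mu$. The compact set $A=\{|f|\ge\delta/(2R)\}$ has $\mu(A)<\kappa$, so it has an open neighbourhood $O\subset U$ with $\mu(O)<\kappa$.

The grids of Sect.~\ref{sup} give arbitrarily fine partitions of unity on $\overline U$ whose members are supported in the interiors of discs. These discs fall into $n_0$ classes of disjoint discs, where $n_0$ is $p^m$ times the number of charts. Keep only the discs which meet $A$. For a fine partition we obtain multidiscs $D_1,\dots,D_{n_0}\subset O$ and functions $0\le\theta_i\in C_c^\infty(\on{int}D_i)$ with $\sum\theta_i\le1$ and equality on $A$. Choose a further multidisc $D'\subset U\setminus\bigcup D_i$ with $\kappa<\mu(D')<2\kappa$, and $\beta\in C_c^\infty(\on{int}D')$ with $0\le\beta\le1$ and $\int\beta\mu=\kappa$. Put $\nu_0=\mu$ and
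$$
\nu_i=\big(1+(\theta_1+\dots+\theta_i)f-c_i\beta\big)\mu\,,
$$
where $c_i$ is chosen so that $\nu_i\in\cP(U)$. Then $|c_i|\le\eta/\kappa=\delta/(2R)$ and $R^{-1}\le\nu_i/\mu\le R$.

The difference $\nu_i-\nu_{i-1}$ is supported in the interior of $D_i\cup D'$, which has $\nu_{i-1}$-volume less than $3R\kappa$. Step 1 with $R^2$ in place of $R$ gives $d(\nu_{i-1},\nu_i)\le3\ep$. Moreover $|\nu/\nu_{n_0}-1|\le\delta$. Hence $d(\mu,\nu)\le(3n_0+1)\ep$, and $n_0$ does not depend on $\ep$.
\end{proof}

\subsection{The law of the likelihood ratio}\label{laws}
Two probability measures $P,Q$ on an arbitrary measurable space are \emph{comparable} if $R^{-1}P\le Q\le RP$ for some $R$. In this case let $\ell(P,Q)$ be the law of $dQ/dP$ under $P$. It lies in the set $\mathcal L_R$ of laws on $[R^{-1},R]$ with mean $1$. We metrize weak convergence on $\mathcal L_R$ by the $L^1$-distance $W_1$ of quantile functions.

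\begin{proposition*}
There is a function $\hat K$ on $\bigcup_R\mathcal L_R$, continuous on each $\mathcal L_R$, with $K(\mu,\nu)=\hat K(\ell(\mu,\nu))$ on $\cP(U)$. The kernel $K(P,Q):=\hat K(\ell(P,Q))$ is positive definite on every family of mutually comparable probability measures. The estimates of Sects.~\ref{sup} and~\ref{small} remain valid for it.
\end{proposition*}

\begin{proof}
Consider two pairs in $\cP(U)$ whose laws lie in $\mathcal L_R$ and have $W_1$-distance less than $\eta$. By Moser's theorem we may take them to be $(\mu_0,f\mu_0)$ and $(\mu_0,f'\mu_0)$. Up to a set of arbitrarily small volume, $U$ is covered by disjoint, arbitrarily small, equally oriented embeddings $e_i$ of one disc, all with the same $e_i^*\mu_0$. To see this, use charts in which $\mu_0$ is Lebesgue measure, and take the cubes of a fine grid, slightly shrunk, rounded and, if necessary, reflected.

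By Sect.~\ref{discs} every permutation of these discs is realized, outside a set of arbitrarily small volume, by some $\ph\in\Diff_0(U)$ preserving $\mu_0$. Choose the permutation which matches the values of $f$ and of $f'$ at the centres in increasing order. If the approximations are fine enough, then $\|\ph_*(f\mu_0)-f'\mu_0\|<\eta$. Now
$$
|K(\mu_0,f\mu_0)-K(\mu_0,f'\mu_0)|\le d\big(\ph_*(f\mu_0),f'\mu_0\big)\,,
$$
which is small with $\eta$ by Sect.~\ref{small}, applied with $R^2$. Thus $K$ is a uniformly continuous function of the law on those elements of $\mathcal L_R$ which come from smooth pairs.

Let $P_1,\dots,P_n$ be mutually comparable. Since $\mu_0$ has no atoms, the joint law of the $dP_i/dP_1$ under $P_1$ is the joint law of some measurable functions $f_i$ on $(U,\mu_0)$. Each $f_i$ is an $L^1$-limit of densities in $\cP(U)$ with values between $\on{ess\,inf}f_i$ and $\on{ess\,sup}f_i$: contract $f_i$ slightly towards $1$, cut off and mollify $f_i-1$, and correct the mean by a small bump. The laws of the approximating pairs converge to $\ell(P_i,P_j)$. So the laws of smooth pairs are dense in $\mathcal L_R$, and all assertions follow by passing to the limit.
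\end{proof}

\subsection{Continuity in total variation}\label{variation}
To remove the bound on the ratio we use Kazhdan's property (T) of $SL_3(\R)$ in the following form \cite[Prop.~1.1.9, Thm.~1.4.15]{BHV}. There are a compact set $C\subset SL_3(\R)$ and a constant $c_0$ such that
$$
\sup_{g\in SL_3(\R)}\|\pi(g)\xi-\xi\|\le c_0\max_{g\in C}\|\pi(g)\xi-\xi\|
$$
for every strongly continuous unitary representation $\pi$ and every vector $\xi$.

\begin{proposition*}
For every $\ep>0$ there is $\eta'>0$ such that $d(P,Q)\le3\ep$ for all comparable $P,Q$ with $\|P-Q\|<\eta'$.
\end{proposition*}

\begin{proof}
Let $SL_3(\R)$ act on the sphere $S^2$ of rays, and let $\omega$ be the uniform probability measure. For $0<\eta<\frac12$ put $P_g=(1-2\eta)\delta_*+2\eta\,g_*\omega$ on $\{*\}\sqcup S^2$. By Sect.~\ref{laws} the kernel $K(P_g,P_{g'})$ on $SL_3(\R)$ is continuous, positive definite and left invariant. Hence $d(P_e,P_g)=\|\pi(g)\xi-\xi\|$ for some $\pi$ and $\xi$. For $g\in C$ the ratio $dP_g/dP_e$ is bounded above and below independently of $\eta$, and $\|P_g-P_e\|\le4\eta$. By Sect.~\ref{small} and property (T) we can fix $\eta$ such that $d(P_e,P_g)\le\ep$ for \emph{all} $g$.

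Suppose first that $P$ and $Q$ are comparable and agree outside a set $A$ with $P(A)=\eta$. Let $p=P|_A/\eta$ and $q=Q|_A/\eta$. The band $Z=\{|x_1|\le\frac12\}\subset S^2$ has $\omega(Z)=\frac12$. On $\{*\}\sqcup(S^2\setminus Z)\sqcup(Z\times A)$ define, for $r\in\{p,q\}$,
$$
E_g^r=(1-2\eta)\delta_*+2\eta\,(g_*\omega)|_{S^2\setminus Z}+2\eta\,(g_*\omega)|_Z\otimes r\,.
$$
These measures are mutually comparable. We have $\ell(E_e^p,E_e^q)=\ell(P,Q)$ and $\ell(E_e^r,E_g^r)=\ell(P_e,P_g)$, and thus
$$
d(P,Q)\le2\ep+d(E_g^p,E_g^q)\,.
$$
Let $g=\on{diag}(t^2,t^{-1},t^{-1})$ and $t\to\infty$. Then $g_*\omega(Z)\to0$, so $\|E_g^p-E_g^q\|\to0$, while the ratio of these measures obeys the same bounds as $dQ/dP$. By Sect.~\ref{small} the last term tends to $0$. So $d(P,Q)\le2\ep$.

Now let $P,Q$ be comparable with $\|P-Q\|<\eta'$. After multiplying both by Lebesgue measure on $[0,1]$ we may assume that $P$ has no atoms. Let $\delta$ be as in Sect.~\ref{sup} and let $A_0=\{|dQ/dP-1|>\delta/2\}$. Then $P(A_0),Q(A_0)\le3\eta'/\delta$. For small $\eta'$ choose $A\supset A_0$ with $P(A)=\eta$. Let $Q'$ equal $P$ outside $A$, $Q$ on $A_0$, and $cP$ on $A\setminus A_0$, where $c=(\eta-Q(A_0))/(\eta-P(A_0))$. By the first case $d(P,Q')\le2\ep$. If $\eta'$ is small in terms of $\eta$ and $\delta$, then $c$ is so close to $1$ that $|dQ/dQ'-1|\le\delta$. Hence $d(Q',Q)\le\ep$.
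\end{proof}

Let $\alpha,\beta$ be measures of mass $\le1$, with densities $a,b$ with respect to a measure $\Lambda$. We denote by $\lambda(\alpha,\beta)$ the image of $\sqrt{ab}\,\Lambda$ under the map $\log(a/b)$ from $\{ab>0\}$ to $\R$. It does not depend on $\Lambda$, and $H_s(\alpha,\beta)=\int e^{ist}\,d\lambda(t)$.

\begin{corollary*}
The kernel $K$ extends to the measures of mass $\le1$ on every measurable space. The extension is positive definite and continuous in total variation, and $K(\alpha,\beta)$ depends only on $\lambda(\alpha,\beta)$.
\end{corollary*}

\begin{proof}
Given finitely many probability measures with average $\Lambda$, replace each $P$ among them by $P^t=(1-t)P+t\Lambda$. For $t>0$ the new measures are mutually comparable, and their distances in total variation have not increased. If $P,Q$ were comparable, then $\ell(P^t,Q^t)\to\ell(P,Q)$ in a fixed $\mathcal L_R$ as $t\to0$. Applying this to two comparable pairs and using the proposition, we see that $K$ is uniformly continuous on the dense set of comparable pairs. So it extends continuously to all pairs of probability measures, and it remains positive definite.

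Taking $\Lambda=(P+Q)/2$ shows that $K(P,Q)$ depends only on the law of $(dP/d\Lambda,dQ/d\Lambda)$ under $\Lambda$. This law is determined by $\lambda=\lambda(P,Q)$, since the two singular parts have masses $1-\int e^{\pm t/2}d\lambda(t)$.

For measures of mass $\le1$ put the missing masses at two distinct new points. This does not change $\lambda$, and it defines $K(\alpha,\beta)$. Given $\alpha_1,\dots,\alpha_n$, complete each $\alpha_i$ in $N$ ways, using $nN$ distinct new points, and average the $N$ corresponding unit vectors. The Gram matrix of the averages tends to $(K(\alpha_i,\alpha_j))$ as $N\to\infty$. So this matrix is positive semidefinite.
\end{proof}

\subsection{The integral formula}\label{formula}
We now consider measures on finite sets, i.e., nonnegative vectors $a$ with $|a|=\sum a_i\le1$. Let $a_T$ be the restriction of $a$ to a set $T$ of indices. For vectors indexed by $[n]=\{1,\dots,n\}$ put
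$$
\Delta_n(a,b)=\sum_{T\subseteq[n]}(-1)^{n-|T|}K(a_T,b_T)\,,\qquad\text{so that}\qquad
K(a,b)=\sum_{S\subseteq[n]}\Delta_{|S|}(a_S,b_S)\,.
$$
The kernel $\Delta_n$ is positive definite. Indeed, write $K=\langle\Phi,\Phi\rangle$ and $\Psi(a)=\sum_T(-1)^{n-|T|}\Phi(a_T)$. By the corollary $K(a_T,b_{T'})$ depends only on $T\cap T'$. So $\Psi(a)$ is orthogonal to $\Phi(b_{T'})$ for $T'\ne[n]$, and $\langle\Psi(a),\Psi(b)\rangle=\langle\Psi(a),\Phi(b)\rangle=\Delta_n(a,b)$.

\emph{The diagonal.} Since $\lambda(a,a)=|a|\delta_0$, we have $K(a,a)=g(|a|)$ for a continuous function $g$ on $[0,1]$ with $g(1)=1$. Its $n$-th forward difference at $c$, with steps $a_1,\dots,a_n$, equals $\Delta_n(a,a)+\Delta_{n+1}((a,c),(a,c))\ge0$. By Bernstein's theorem \cite[VII.2]{Fe}, a continuous function on $[0,1]$ with nonnegative forward differences of all orders $n\ge0$ is a power series with nonnegative coefficients. Thus $g(c)=\sum_kp_kc^k$ with $p_k\ge0$ and $\sum p_k=1$.

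It follows that $\Delta_n(a,a)$ is the sum of those monomials of $\sum_kp_k(a_1+\dots+a_n)^k$ which contain every $a_i$. Such monomials have degree at least $n$. Using the Cauchy--Schwarz inequality for the second formula, we obtain
\begin{equation*}\tag{c}
\lim_{N\to\infty}N^n\Delta_n\Big(\frac aN,\frac aN\Big)=n!\,p_n\prod_ia_i\,,\qquad
\sum_{|S|>n}|\Delta_{|S|}(a_S,b_S)|\le\sum_{k>n}p_k\,.
\end{equation*}
The second formula holds for vectors of any length.

\emph{The homogeneous parts.} Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $a,b\in(0,\infty)^n$ put
$$
D_n(a,b)=\lim_{N\to\mathcal U}N^n\Delta_n(a/N,b/N)\,.
$$
This kernel is positive definite and invariant under permutations of the indices, and $|D_n(a,b)|\le n!\,p_n\prod\sqrt{a_ib_i}$ by \thetag{c}.

Split the first entries of $a$ and $b$ in the same proportion $\theta:(1-\theta)$. This does not change $\lambda$. Hence $\Delta_n(a,b)$ is the sum of three terms: $\Delta_n$ with the first piece only, $\Delta_n$ with the second piece only, and $\Delta_{n+1}$ with both pieces. After dividing the vectors by $N$ the third term is $O(N^{-n-1})$. Therefore
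$$
r\mapsto D_n\big((ra_1,a_2,\dots),(rb_1,b_2,\dots)\big)
$$
is additive on $(0,\infty)$. It is bounded by a multiple of $r$, so it is linear. The same holds for every index, and we get
$$
D_n(a,b)=n!\prod_i\sqrt{a_ib_i}\ \phi_n\Big(\log\frac{a_1}{b_1},\dots,\log\frac{a_n}{b_n}\Big)\,.
$$
Here $\phi_n$ is a permutation invariant, positive definite function on $\R^n$ with $\phi_n(0)=p_n$.

Now let $a,b$ be positive vectors of mass $\le1$ indexed by a finite set $I$. Split every entry into $N$ equal parts and expand $K(a,b)$ as a sum over $S\subseteq I\times[N]$. Above each element of $I^n$ lie $N^n+O(N^{n-1})$ ordered $n$-tuples of distinct points. So the terms with $|S|=n$ converge along $\mathcal U$ to $\int\phi_n\,d\lambda^{\otimes n}$, where $\lambda=\lambda(a,b)$. By \thetag{c} the tails are small uniformly in $N$. Hence
\begin{equation*}\tag{d}
K(a,b)=\sum_{n\ge0}\int_{\R^n}\phi_n\,d\lambda^{\otimes n}\,.
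\end{equation*}

\emph{Continuity of $\phi_n$.} For $i\in[n]$ take $a_i=1/(2n)$ and $b_i=e^{-t_i}a_i$ with small $t\in\R^n$. By \thetag{d},
$$
g(\lambda(\R))-\Re K(a,b)=\sum_k\int(p_k-\Re\phi_k)\,d\lambda^{\otimes k}\ge\big(p_n-\Re\phi_n(t)\big)\prod_i\sqrt{a_ib_i}\ge0\,.
$$
The left side tends to $0$ with $t$. So $\Re\phi_n$ is continuous at $0$, and the positive definite function $\phi_n$ is continuous. By Bochner's theorem $\phi_n(t)=\int e^{i\langle s,t\rangle}d\sigma_n(s)$ for a permutation invariant positive measure $\sigma_n$ of mass $p_n$. Together the $\sigma_n$ define a probability measure $\sigma$ on $\Sigma$, and \thetag{d} becomes $K=\int H_\bs\,d\sigma$. This formula then holds for densities on $U$ which are positive step functions. By continuity in total variation it holds for all probability measures on $U$ which are absolutely continuous with respect to $\mu_0$.

\emph{Uniqueness.} Suppose that $\sigma'$ also represents $K$ on $\cP(U)$, and let $\phi_n'$ be the Fourier transforms of its components. By continuity $\sigma'$ represents $K$ on all absolutely continuous probability measures on $U$. Pairs of these realize every $\lambda=\sum_{i=1}^nc_i\delta_{t_i}$ with small $c_i>0$. For them $K$ is a power series in $c_1,\dots,c_n$, in which $c_1\cdots c_n$ has the coefficient $n!\,\phi'_n(t)$. Thus $\phi_n'=\phi_n$ and $\sigma'=\sigma$.

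This proves the Main Theorem for closed manifolds.

\subsection{Noncompact manifolds}\label{noncompact}
Exhaust $M$ by an increasing sequence of connected, relatively compact, open sets $U_k$ of volumes $V_k$. By Sect.~\ref{formula} there are unique probability measures $\sigma^k$ on $\Sigma$ with
\begin{equation*}\tag{e}
K=\int_\Sigma\prod_j\Big(1-\frac{h_{s_j}}{V_k}\Big)\,d\sigma^k(\bs)\qquad\text{on }\cP(U_k)\,.
\end{equation*}
We regard $\sigma^k$ as the law of a finite point process on $\R$. The \emph{$p$-thinning} of a point process keeps each point independently with probability $p$. For $l>k$ and $p=V_k/V_l$ we have $1-h_s/V_l=(1-p)+p(1-h_s/V_k)$. Multiplying out and using uniqueness, we find that $\sigma^k$ is the $p$-thinning of $\sigma^l$.

Let $\mu_0(M)=1$, and let $n$ denote the number of points. For all $i,j,l$ we have
$$
\sigma^1(n\le j)\le\sigma^l(n\le i)+\mathbb P\big(\on{Bin}(i,V_1)\le j\big)\,.
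$$
Choosing first $j$ and then $i$ large, we see that the laws of $n$ under the $\sigma^l$ are tight. Since $\|\sigma^k-\sigma^l\|\le2\int(1-V_k^n)\,d\sigma^l$ for $l>k$, the $\sigma^k$ converge in total variation to some $\sigma$. Passing to the limit in \thetag{e} gives \thetag{a}. Any measure satisfying \thetag{a} has $\sigma^k$ as its $V_k$-thinning, so it equals $\lim\sigma^k$.

Let $\mu_0(M)=\infty$. Then each $\sigma^k$ is a $p$-thinning for arbitrarily small $p$, and hence for all $p\in(0,1)$. By Mecke's theorem \cite{Me}, a point process with this property is a mixture of Poisson processes, and the law of its random intensity measure is unique; see also \cite[Chaps.~12, 16]{Ka}. Write the intensity for $\sigma^k$ as $V_k\tau$. It is almost surely finite because the process is. Thinning multiplies the intensity by $p$, so the law $\sigma$ of $\tau$ does not depend on $k$. For the Poisson process with intensity $V_k\tau$ the right side of \thetag{e} equals $\exp(-\int h_s\,d\tau)$. This gives \thetag{b} and its uniqueness. Read backwards, it shows that every kernel \thetag{b} is of the form \thetag{e} on each $\cP(U_k)$, hence continuous and positive definite; its invariance is clear. The Main Theorem is proved.\qed

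\subsection{Hilbertian distances}\label{distances}
Let $M$ be closed. A pseudo-distance is \emph{Hilbertian} if it has the form $\|\Phi(\mu)-\Phi(\nu)\|$ for a map $\Phi$ into a Hilbert space; see \cite{FH} for such distances on homogeneous spaces. We do not assume that $\Phi$ is bounded. The basic example is the Hellinger distance, whose square is $1-H_0=\frac12\int(\sqrt\mu-\sqrt\nu)^2$.

\begin{theorem*}
The continuous invariant Hilbertian pseudo-distances on $\Prob(M)$ are exactly those given by
$$
d^2=\int_{\Sigma\setminus\{\emptyset\}}(1-\Re H_\bs)\,d\sigma(\bs)\,,
$$
where $\sigma$ is a finite positive measure invariant under $\bs\mapsto-\bs$. This measure is unique. Suppose that $d\ne0$. Let $c$ be the mass of $\sigma$ and let $C=\int\sum_j(1+4s_j^2)\,d\sigma\in(0,\infty]$. Then for $\mu\ne\nu$
$$
\boxed{\;c\,(1-H_0)\ \le\ d^2\ \le\ \min\big(2c,\ C\,(1-H_0)\big)\,.\;}
$$
Moreover:

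\thetag{1} $d$ is a bounded distance, uniformly equivalent to the Hellinger distance. Its completion is the space of $L^1$ probability densities.

\thetag{2} The $d$-length of a nonconstant smooth curve is $\sqrt{C/8}$ times its Fisher--Rao length.

\thetag{3} If $d^2=C(1-H_0)$ for one pair $\mu\ne\nu$, then this holds for all pairs.
\end{theorem*}

Thus, among all equivariant maps into Hilbert spaces which preserve Fisher--Rao lengths, $\mu\mapsto2\sqrt\mu$ has the longest chords. Every other such map which is not congruent to it makes each chord strictly shorter.

\begin{proof}
The formula clearly defines such pseudo-distances. Conversely, $e^{-td^2}$ is positive definite for $t>0$ by \cite{S38}. So $(1-e^{-td^2})/t=\int_{\bs\ne\emptyset}(1-\Re H_\bs)\,d\sigma^t$ for a finite positive measure $\sigma^t$. Fix a pair $\mu\ne\nu$. Since $|H_\bs|\le H_0<1$ there, the mass of $\sigma^t$ is at most $c_1=d^2(\mu,\nu)/(1-H_0(\mu,\nu))$. Hence $c_1-(1-e^{-td^2})/t$ is positive definite, and so is its limit $c_1-d^2$ as $t\to0$. The Main Theorem applied to $c_1-d^2$ gives the formula, and its uniqueness part gives the symmetry and uniqueness of $\sigma$. The bounds $c(1-H_0)\le d^2\le2c$ follow.

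Let $\lambda=\lambda(\mu,\nu)$. From $\int e^{\pm t/2}d\lambda=1$ we get $1-H_s=\int u_s\,d\lambda$, where
$$
u_s(t)=\cosh\tfrac t2+2is\sinh\tfrac t2-e^{ist}=\frac{1+4s^2}2\int_0^t\sinh\Big(\frac{t-r}2\Big)e^{isr}\,dr\,.
$$
The two expressions agree because both solve $u''-\frac14u=(s^2+\frac14)e^{ist}$ with $u(0)=u'(0)=0$. So $|u_s|\le(1+4s^2)u_0$, strictly if $s,t\ne0$. Therefore
$$
|1-H_\bs|\le\sum_j|1-H_{s_j}|\le\sum_j(1+4s_j^2)\,(1-H_0)\,.
$$
This gives the remaining bound and, by dominated convergence, \thetag{1}. For $\mu\ne\nu$ and $\bs\ne\emptyset$ the outer terms are equal only if $\bs=(0)$, which proves \thetag{3}.

Finally $u_s/u_0\to1+4s^2$ as $t\to0$. Hence $(1-H_\bs)/(1-H_0)\to\sum_j(1+4s_j^2)$ as $\sup|\log(\mu/\nu)|\to0$. By dominated convergence, or by Fatou's lemma if $C=\infty$, we get $d^2/(1-H_0)\to C$. The length for $(1-H_0)^{1/2}$ is the Fisher--Rao length divided by $\sqrt8$, and \thetag{2} follows.
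\end{proof}

\subsection{Unitary representations}\label{reps}
Let $M$ be arbitrary again, with $\mu_0(M)\in\{1,\infty\}$. Let $G=\Diff_0(M)$, and let $G_0$ be the subgroup preserving $\mu_0$. A $G_0$-fixed vector $\xi$ in a strongly continuous unitary representation $\pi$ of $G$ defines the invariant positive definite kernel
$$
K_\xi(\ph_*\mu_0,\psi_*\mu_0)=\langle\pi(\ph)\xi,\pi(\psi)\xi\rangle\,.
$$
It is continuous by Moser's theorem. By the GNS construction every kernel of the Main Theorem arises in this way from a cyclic vector, uniquely up to equivalence.

\begin{theorem*}
In an irreducible strongly continuous unitary representation of $G$ the space of $G_0$-fixed vectors has dimension at most one. The equivalence classes for which it is nonzero correspond bijectively to the points $\bs\in\Sigma$ if $\mu_0(M)=1$, and to the finite positive measures $\tau$ on $\R$ if $\mu_0(M)=\infty$. The kernel of a fixed unit vector is $H_\bs$, respectively $\exp(-\int h_s\,d\tau)$.
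\end{theorem*}

So $G_0$ is a spherical subgroup in the sense of \cite{Ne2}. The representation belonging to $\bs$ is the closed span of the vectors $\bigotimes_j\mu^{1/2+is_j}$ in the tensor product of the spaces of square integrable $(\frac12+is_j)$-densities.

\begin{proof}
Let $\sigma^\xi$ be the measure representing $K_\xi$. Suppose that $\xi$ is cyclic and that $\sigma^\xi$ is a point mass. If $E$ is an orthogonal projection commuting with $\pi$, then $K_\xi=K_{E\xi}+K_{\xi-E\xi}$. By uniqueness $K_{E\xi}$ is a multiple of $K_\xi$, so $E$ is scalar. Thus $\pi$ is irreducible.

Conversely, let $\pi$ be irreducible and $\xi\ne0$. By Schur's lemma every invariant positive definite kernel dominated by $K_\xi$ is a multiple of it. So $\sigma^\xi$ is a point mass.

Let $\xi'$ be another fixed vector, orthogonal to $\xi$. Polarization gives a complex measure $\sigma^{\xi,\xi'}$ representing $\langle\pi(\ph)\xi,\pi(\psi)\xi'\rangle$. Uniqueness extends to complex measures by the same Fourier argument as in Sect.~\ref{formula}, followed by the injective linear operations of thinning and Poisson mixing. So $\sigma^{\xi,\xi'}(A)$ is a nonnegative sesquilinear form in the two vectors for each Borel set $A$. By Cauchy--Schwarz $\sigma^{\xi,\xi'}$ is concentrated at the point which carries $\sigma^\xi$. Its total mass is $\langle\xi,\xi'\rangle=0$, so it vanishes. As $\xi$ is cyclic, $\xi'=0$. In particular $\pi$ determines the point.
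\end{proof}

\subsection{Kernels on $\Dens_+(M)$}\label{dens}
In the remaining sections $M$ is closed. As for the Riemannian metrics in \cite{BM}, the total volume enters as a free parameter.

\begin{corollary*}
The continuous invariant positive definite kernels on $\Dens_+(M)$ are exactly
$$
K(a\mu,b\nu)=\int_\Sigma H_\bs(\mu,\nu)\,d\sigma^{a,b}(\bs)\,,\qquad\mu,\nu\in\Prob(M),\quad a,b>0\,.
$$
Here the $\sigma^{a,b}$ are complex measures such that $\sigma^{a,b}(A)$ is a positive definite kernel in $(a,b)$ for every Borel set $A$, and $\sigma^{a,b}(\Sigma)$ is continuous.
\end{corollary*}

\begin{proof}
Apply the Main Theorem to the kernels $\sum_{i,j}c_i\bar c_jK(a_i\mu,a_j\nu)$ on $\Prob(M)$, and use polarization and uniqueness as in Sect.~\ref{reps}.

Conversely, for finitely many $a_i$ the matrix $(\sigma^{a_i,a_j})$ has a positive semidefinite density with respect to its trace. So $K$ is positive definite by the Schur product theorem. It is continuous because $\Phi(a\mu)$ is continuous in $\mu$, while $\|\Phi(a\mu)-\Phi(b\mu)\|$ is independent of $\mu$ and tends to $0$ as $b\to a$.
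\end{proof}

\subsection{Example}
Every invariant Riemannian metric on $\Dens_+(M)$ comes from one of these kernels. By \cite{BM} such a metric can be written as $dr^2+a(r)\langle d\ph,d\ph\rangle$. Here $r$ is a function of the total volume and ranges over an open interval, $a$ is smooth and positive, and $\ph=\sqrt{\mu/\mu(M)}$. The embedding as a hypersurface of revolution in \cite{BM} requires $a'^2<4a$. Higher tensor powers remove this condition.

Choose a locally finite family of smooth compactly supported functions $b_k$ with $\sum b_k^2=a$, and integers $n_k$ so large that $\sum_k\sup|b_k'|^2/n_k\le\frac12$. Let $v$ be a primitive of $(1-\sum_kb_k'^2/n_k)^{1/2}$. Then
$$
(r,\ph)\mapsto\Big(v(r),\ \big(n_k^{-1/2}\,b_k(r)\,\ph^{\otimes n_k}\big)_k\Big)
$$
is equivariant and injective. It induces the given metric, since $\ph\mapsto\ph^{\otimes n}$ induces $n\langle d\ph,d\ph\rangle$ on the unit sphere.

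\subsection{Example}
For distances which are not Hilbertian, the conclusion of Sect.~\ref{laws} can fail. Let $\mathcal W$ be the set of continuous functions $w$ on $M$ for which all sets $\{w<c\}$ and $\{w>c\}$ are connected or empty. Let $b(v)$ be the distance from $v$ to $\mathcal W$ in the supremum norm, and put
$$
d(\mu,\nu)=\|v\|_\infty^{1/2}+\tfrac12\min(b(v),1)\,,\qquad v=\log(\nu/\mu)\,.
$$
This is a continuous invariant distance. The triangle inequality holds because $b$ is $1$-Lipschitz and $\sqrt x+\sqrt y-\sqrt{x+y}\ge\frac12\min(y,1)$ for $x\ge y\ge0$.

If $v$ is a constant plus one radially decreasing bump, then $b(v)=0$. Replace the bump by two disjoint bumps with the same profile and half the volume. This does not change $\ell(\mu,\nu)$, but it makes $b(v)$ positive. So $d$ is not invariant under sufficient statistics.

\subsection{Example}
The Main Theorem fails for $M=S^1$. Let $O\subset(S^1)^3$ be the set of positively ordered triples and put
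$$
K(\mu,\nu)=\int_O\ \prod_{j=1}^3\big(\mu^{\frac12+ij}\,\nu^{\frac12-ij}\big)(x_j)\,.
$$
This kernel is continuous, positive definite and $\Diff_0(S^1)$-invariant. Suppose that $\mu/\nu=e^{t_k}$ on three consecutive arcs $I_k$ which partition the circle. Then a reflection changes $K(\mu,\nu)$ by $\pm\det(e^{ijt_k})\prod_k\int_{I_k}\sqrt{\mu\nu}$, since the terms with two points in one arc cancel. For small distinct $t_k$ this is not zero, and the same is true for nearby smooth pairs. All kernels \thetag{a}, however, are invariant under reflections.

\end{document}
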